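\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4}

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Pa}{\mathcal P}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\err}{\operatorname{err}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\title{Split-word filtrations with unequal probabilities and unequal lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
By results of Vershik, Laurent, Heicklen and Ceillier, a split-word filtration is standard exactly when $\sum\ln(r_n)/\ell_n$ diverges. This assumes that all subwords have the same length and the same chance of being chosen. For independent choices with arbitrary discrete laws, we give a necessary and sufficient condition for standardness, and another one for product type. We also characterise standardness when the subwords have arbitrary lengths and are chosen in proportion to their length. The product type criterion has a version for all Markovian splitting rules. A counterexample shows that the standardness criterion does not extend that far.
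\end{abstract}

\section{Introduction}

A filtration $\F=(\F_n)_{n\le0}$ is of \emph{product type} when it is generated by independent random variables. It is \emph{standard} when, up to isomorphism, it is immersed in a filtration $\G$ of product type. Immersion means that $\F_n\subset\G_n$ and that $\F$-martingales are $\G$-martingales. Standard filtrations have a trivial tail $\sigma$-field. Vershik~\cite{V95} found that the converse fails, and split-word processes are a basic source of examples.

In the classical process, a uniform random word of length $\ell_{n-1}=r_n\ell_n$ on a finite alphabet is cut into $r_n\ge2$ subwords of length $\ell_n$. One of them is chosen uniformly, and so on down to $\ell_0=1$. The filtration of the words and the choices is non standard if and only if
$$\sum_{n\le0}\frac{\ln r_n}{\ell_n}<\infty.\eqno(\Delta)$$
Non standardness under $\Delta$ is due to Vershik~\cite{V95} in an ergodic setting, to Smorodinsky~\cite{S} for $r_n=2$, and to Laurent~\cite{L04}. The converse was proved by Heicklen~\cite{H} in Vershik's setting and by Ceillier~\cite[Theorem~1]{C}. Laurent~\cite{L11} then treated Polish alphabets, and Ceillier and Leuridan~\cite{CL} applied the criterion to extracted filtrations.

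All these results concern uniform choices. There, two words are compared through a finite group of tree automorphisms, and $\Delta$ measures the size of this group. The theory of non homogeneous filtrations has since been developed, see~\cite{V17}, but we know of no criterion for split words in that setting. One difficulty is that the group may be trivial although very good couplings exist.

We work with the following model, in which a Bratteli diagram prescribes how words are cut.

\begin{definition}[Scheme]
A scheme has a countable set $T_n$ of types for each $n\le0$, and countably many edges from $T_{n-1}$ to $T_n$; multiple edges are allowed. Each edge $e$ has a probability $p(e)>0$, and these add up to $1$ over the edges leaving any type. The scheme comes with a Markov chain $V=(V_n)_{n\le0}$, where $V_n$ is an edge from $Y_{n-1}\in T_{n-1}$ to $Y_n\in T_n$. Given the past, $V_n$ has law $p$ on the edges leaving $Y_{n-1}$.
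\end{definition}

Let $\Pa_t$ be the set of paths from the type $t$ to time $0$. The alphabet is a standard Borel space $A$ with a probability $\mu$ which is not a Dirac mass. A \emph{word of type $t$} is a map $x:\Pa_t\to A$; a word determines its type. Its subwords are the maps $x(e\,\cdot)$, for the edges $e$ leaving $t$.

\begin{definition}[Split-word process]
For every $n$, $X_n$ is a word of type $Y_n$ whose letters, given $V$, are independent with law $\mu$, and $X_n=X_{n-1}(V_n\,\cdot)$. The natural filtrations of $(X,V)$ and of $V$ are denoted by $\F$ and $\F^V$.
\end{definition}

The process exists by Kolmogorov's theorem. One has $\F_n=\F_{n-1}\vee\sigma(V_n)$, and $\F^V$ is immersed in $\F$.

\subsection{Results}

The role of the length is played by the random variable
$$L_n=\frac1{p(V_{n+1})\cdots p(V_0)}.$$
Call a sequence $(J_n)$ \emph{local} if $J_n=J(V_n)$ for some finite nonnegative function $J$ on the edges. The word ``eventually'' refers to $n\to-\infty$.

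\begin{definition}[Condition $\Delta(J)$]
A local sequence $J$ satisfies $\Delta(J)$ if there is a local sequence $y$ such that, almost surely,
$$\frac{J_n}{L_n}\le y_n\ \text{ eventually},\qquad\text{and}\qquad\sum_ny_n<\infty.$$
\end{definition}

So the series $\sum J_n/L_n$ must be dominated by a convergent series whose $n$-th term is known at time $n$. Lemma~\ref{reword} gives an equivalent deterministic test in which $y$ does not appear.

When there is one type at each time, the $V_n$ are independent, with arbitrary laws $p_n$ on finite or countable sets. In this case set
$$R_n=\sum_i\min\Big(1,\frac{p_n(i)}{p_n(V_n)}\Big),\qquad M_n=\#\{i:p_n(i)=p_n(V_n)\}.$$

\begin{theorem}[Unequal probabilities]\label{A}
Suppose that there is one type at each time.
\begin{itemize}
\item[(a)] $\F$ is standard if and only if $\Delta(\ln R)$ fails.
\item[(b)] $\F$ is of product type if and only if $\Delta(\ln M)$ fails.
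\end{itemize}
\end{theorem}

For uniform laws, $R_n=M_n=r_n$ and $L_n=\ell_n$. Both conditions then reduce to $\Delta$, which recovers \cite[Theorem~1]{C} and its extension in~\cite{L11}.

Next, call a scheme \emph{length-biased} if every type has finitely many outgoing edges, at least two, and $p(e)=|\Pa_s|/|\Pa_t|$ for every edge $e$ from $t$ to $s$. These schemes correspond to central measures on Bratteli diagrams. Let $r_n$ be the number of subwords of $X_{n-1}$ and $\ell_n=|\Pa_{Y_n}|=L_n$ the length of $X_n$. Both are now random.

\begin{theorem}[Unequal lengths]\label{B}
For a length-biased scheme, $\F$ is standard if and only if $\F^V$ is standard and $\sum_n\ln(r_n)/\ell_n=\infty$ almost surely.
\end{theorem}

Part (b) of Theorem~\ref{A} comes from a result on general schemes. Two edges are \emph{twins} if they have the same origin, the same end and the same probability. Let $M_n$ be the number of twins of $V_n$, itself included. Borrowing a term from~\cite{V17}, call a scheme \emph{minimal} if $T_0$ is a singleton and if two types coincide whenever their outgoing edges are related by a bijection which preserves probabilities and ends.

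\begin{theorem}[General schemes]\label{Cth}
Suppose that $\F^V$ has a trivial tail. The following are equivalent.
\begin{itemize}
\item[(i)] $\Delta(\ln M)$ fails.
\item[(ii)] $\F$ is the natural filtration of a process $\hat V$ with the same law as $V$, such that $\hat V_n$ is a twin of $V_n$ for every $n$.
\end{itemize}
For a minimal scheme, they hold if and only if $\F$ is isomorphic to $\F^V$.
\end{theorem}

It is natural to expect a common extension of Theorems~\ref{A}(a) and~\ref{B}: that $\F$ is standard exactly when $\F^V$ is standard and $\Delta(\ln R)$ fails, with $R_n$ computed among the edges leaving $Y_{n-1}$. This is false.

\begin{theorem}\label{D}
There is a scheme in which $V_n$ is always uniform among $r_n\ge2$ edges, $\F^V$ is standard, $\sum_n\ln(r_n)/L_n=\infty$ almost surely, and $\F$ is not standard.
\end{theorem}

We do not characterise standardness for every scheme. When $\F^V$ is standard, our proofs show that the failure of $\Delta(\ln M)$ is sufficient and that the failure of $\Delta(\ln(1/p))$ is necessary.

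Section~\ref{tools} collects the tools. The positive results are proved in Section~\ref{pos} and the negative ones in Section~\ref{neg}. Sorting subwords according to only some of their letters is Ceillier's idea~\cite{C}, which refines Laurent's canonical coupling~\cite{L04}. Here those letters are selected greedily, and the sorting is analysed by a martingale similar to the one in Ar{\i}kan's channel polarization~\cite{A}. That entropy is the obstruction under $\Delta$ goes back to Vershik. We express it by a letter-by-letter information inequality, which needs no group.

\subsection{Examples}

The three examples have one type at each time.

\begin{example}[Standard but not of product type]
Let $(r_n)$ violate $\Delta$, and let $p_n(i)$ be proportional to $1+2^ni/r_n$ for $1\le i\le r_n$. Then $R_n\ge r_n/2$, $L_n\le e^2\ell_n$ and $M_n=1$. Hence $\F$ is standard and is not of product type.
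\end{example}

For identically distributed choices the criterion becomes an integral test. Unlike in the classical case, both answers occur.

\begin{example}[Identically distributed choices]
Let $p_n=p$ for all $n$, where $p$ is not a Dirac mass. Put $\zeta=\ln(1/p(V_0))$ and $\psi(x)=\E\min(\zeta,x)$. Then $\F$ is standard if and only if
$$\E\Big[\frac{\ln\zeta}{\psi(\ln\zeta)}\,;\ \zeta>1\Big]=\infty.$$
This fails when $p$ has finite entropy, and it holds for some $p$.
\end{example}

\begin{proof}
Number the atoms so that $p(1)\ge p(2)\ge\cdots$. Put $c=\ln(1/p(1))>0$, $\zeta_k=\ln(1/p(V_{-k}))$ and $S_k=\ln L_{-k}=\zeta_0+\dots+\zeta_{k-1}\ge ck$. On $\{V_{-k}=i\}$ we have $R_{-k}\ge i$, so
$$\ln R_{-k}\le\zeta_k\le2\ln R_{-k}+1/(i^2p(i)).$$
The last term has mean at most $2$, and $L_{-k}\ge e^{ck}$. So $\Delta(\ln R)$ is equivalent to $\Delta(\ln(1/p))$.

Let $U(x)=\sum_{k\ge0}\P[S_k\le x]$. By \cite[Lemma~1]{E}, $x/\psi(x)\le U(x)\le2x/\psi(x)$ for $x>0$. So the expectation in the statement, $\E U(\ln\zeta)$ and $\E U(2\ln\zeta)$ are all finite or all infinite.

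Suppose they are finite. The inequality $\zeta_ke^{-S_k}>e^{-ck/2}$ implies $S_k\le2\ln\zeta_k$, and these events have total probability $\E U(2\ln\zeta)$. By Borel--Cantelli, $\Delta(\ln(1/p))$ holds with $y_{-k}=e^{-ck/2}$.

Suppose they are infinite. The events $A_k=\{S_k\le\ln\zeta_k\}$ satisfy $\sum\P[A_k]=\infty$. For $j<k$, dropping the first $j+1$ terms of $S_k$ gives $\P[A_j\cap A_k]\le\P[A_j]\P[A_{k-j-1}]$. The Kochen--Stone inequality~\cite{KS} yields
$$\P[\limsup A_k]\ge\limsup_K\frac{(\sum_{k\le K}\P[A_k])^2}{\sum_{j,k\le K}\P[A_j\cap A_k]}\ge\frac12.$$
Since $\zeta_ke^{-S_k}\ge1$ on $A_k$, the condition $\Delta(\ln(1/p))$ fails.

Finally, let $p$ spread the mass $2^{-j}$ evenly over $K_j$ atoms, for $j\ge1$, where the numbers $x_j=\ln(2^jK_j)$ satisfy $\ln x_j\ge2^jx_{j-1}$. Then $\psi(\ln x_j)\le x_{j-1}+2^{1-j}\ln x_j\le3\cdot2^{-j}\ln x_j$. So each $j\ge2$ contributes at least $1/3$ to the expectation.
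\end{proof}

The last example shows that domination cannot be replaced by almost sure convergence in Theorem~\ref{A}.

\begin{example}[A convergent series with a filtration of product type]
There are finitely supported laws $p_n$ for which $\sum_n\ln(R_n)/L_n<\infty$ almost surely and $\F$ is of product type.
\end{example}

\begin{proof}
The weight of a path is the product of the probabilities of its edges. We choose the laws backwards from time $0$, in blocks $j=2,3,\dots$ Let $\rho$ be the ratio of the largest to the smallest weight of a path through the blocks already built. Take an integer $D\ge2^j\rho$ and put $a=1/(jD)$.

Begin block $j$ with enough uniform laws on two points for the largest weight $w$ to satisfy $w\sum_{i=1}^D\ln(2^i/a)\le2^{-j}$. Then, for $i=1,\dots,D$, add a \emph{gate} and then a uniform law on $K_i$ points. Gate $i$ has one atom $*$ of mass $a$, and its other atoms have mass $2^{-i}a$. Let $\lambda_i$ be the weight from gate $1$ to gate $i$ inclusive, when only the last of these gates gives $*$. Choose $K_i$ with $2^{-j}\le w\lambda_i\ln K_i\le2^{1-j}$.

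The two-point laws contribute at most $2\ln2$ to the whole series, and the gates of block $j$ at most $2^{-j}$. The term of $K_i$ is at most $2^{1-j}2^{-i}$ if none of the gates $1,\dots,i$ gives $*$, and at most $2^{1-j}2^{h-i}$ if only gate $h$ does. Block $j$ contains two $*$ with probability at most $j^{-2}$. So the series converges almost surely.

Suppose that $\Delta(\ln M)$ holds, and let $y^{(i)}$ be the dominating term at $K_i$. The $y_n$ are independent and summable, so $\sum\E\min(1,y_n)<\infty$. Hence $\sum_i\P[y^{(i)}\ge1/D]\le D/2$ when $j$ is large. Consider the event that the first $*$ of block $j$ occurs at a gate $i$ with $y^{(i)}<1/D$. Its probability is at least $a(1-a)^DD/2\ge1/(4j)$. These events are independent, so infinitely many occur. On each of them, the term of $K_i$ is at least $2^{-j}/\rho\ge1/D>y^{(i)}$, a contradiction.
\end{proof}

\section{Tools}\label{tools}

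We write $\Pa^k_t$ for the set of paths from $t$ to time $k$, and $w(z)$ for the weight of a path $z$. Paths remember their origin, even when they are empty. Put $Z_n^k=(V_{n+1},\dots,V_k)$ and $Z_n=Z_n^0$. Given $\F_n$, the path $Z_n^k$ has law $w$ on $\Pa^k_{Y_n}$. For a set $S$ of paths, $w(S)=\sum_{z\in S}w(z)$. ``The $b$ largest elements'' of a set means all of them if there are fewer than $b$; ties are broken by a fixed rule.

\subsection{Other forms of condition $\Delta(J)$}

Given $J$, we define reduced weights $\omega$ on the paths ending at time $0$, starting with $\omega=1$ on empty paths. For an edge $e$ with end $s$, put $b(e)=\lceil J(e)\rceil$ and $\beta(e)=J(e)/(2b(e))$, with $0/0=0$. Let $S_e$ consist of the $b(e)$ paths of $\Pa_s$ with the largest $\omega$. Set
$$\omega(ez)=p(e)\,\omega(z)\big(1-\beta(e)\one_{\{z\in S_e\}}\big),\qquad u_n=\E[\omega(\Pa_{Y_n})].$$

\begin{lemma}\label{reword}
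If $\F^V$ has a trivial tail, the following are equivalent.
\begin{enumerate}
\item $\Delta(J)$ holds.
\item For some almost surely summable local $y$, the event $\{J_n/L_n=O(y_n)\text{ as }n\to-\infty\}$ has positive probability.
\item $\lim_{n\to-\infty}u_n>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
$2\Rightarrow1$. The event does not change when $L_n$ is divided by $L_k$, so it is a tail event and has probability $1$. Choose $n_j\downarrow-\infty$ with $\P[\sum_{n\le n_j}y_n>2^{-j}]\le2^{-j}$. The sequence $y_n\cdot\#\{j:n\le n_j\}$ is local and almost surely summable, and it eventually dominates $J_n/L_n$.

For the other implications, put $a_n=\beta(V_n)\one_{\{Z_n\in S_{V_n}\}}\le1/2$. Then $\omega(Z_n)L_n=\prod_{j>n}(1-a_j)$, and this product has mean $u_n$. So 3 says that $\sum a_n<\infty$ with positive probability.

$1\Rightarrow3$. We have $\E[a_n\one_{\{J_n/L_n\le y_n\}}\mid\F^V_n]\le y_n$, because at most $b(V_n)$ paths contribute, each of weight at most $y_n/J_n$. Multiply by $\one_{\{\sum_{j\le n}y_j\le C\}}$ and sum over $n$: the total expectation is at most $C$. Letting $C\to\infty$ gives $\sum a_n<\infty$ almost surely.

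$3\Rightarrow2$. Put $y_n=\beta(V_n)\omega(S_{V_n})$. It is summable since $\E y_n=u_n-u_{n-1}$. Note that $\beta>1/4$ when $b\ge2$. So on $\{\sum a_n<\infty\}$, eventually $b(V_n)\le1$ or $Z_n\notin S_{V_n}$. In both cases $b(V_n)\omega(Z_n)\le\omega(S_{V_n})$, hence $J_n\omega(Z_n)\le2y_n$. On the same event $\inf_n\omega(Z_n)L_n>0$.
\end{proof}

\subsection{I-cosiness and changes of innovations}

Two filtrations $\F'$ and $\F''$ are \emph{co-immersed} if both are immersed in $\G=\F'\vee\F''$. For two copies of a split-word process, this means that each of $V'_n$ and $V''_n$ keeps its transition law when conditioned on $\G_{n-1}$.

\begin{theorem}[\'Emery and Schachermayer~\cite{ES}]\label{cosy}
An essentially separable filtration $\F$ is standard if and only if it is I-cosy: for every finite-valued $\F_0$-measurable $\Xi$ and every $\delta>0$, there are co-immersed copies $\F'$ and $\F''$ of $\F$ such that $\F'_m$ and $\F''_m$ are independent for some $m$, and $\P[\Xi'\ne\Xi'']<\delta$.
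\end{theorem}

By truncation, $\Xi$ may take countably many values. The time $m$ can always be decreased.

The $\sigma$-fields $\sigma(X_k,Z_k)$ increase to $\F_0$ as $k\to-\infty$. So, given $\Xi$ and $\delta$, for every $k$ negative enough there is a finite-valued measurable $f$ such that
\begin{equation}\label{approx}
\Xi\text{ equals a function of }(f(X_k),Z_k)\text{ with probability at least }1-\delta.
\end{equation}

A \emph{rearrangement} of $\Pa_t^k$ is a map
$$g(e_1,e_2,e_3,\dots)=(\sigma(e_1),\sigma_{e_1}(e_2),\sigma_{e_1e_2}(e_3),\dots),$$
where each $\sigma$ permutes the edges leaving the relevant type and sends every edge to a twin. Rearrangements form a group and preserve weights and ends.

Suppose that a path starting at time $m$ follows the transition laws of the scheme in some filtration, and that $g$ is a random rearrangement known at time $m$. Then the image path follows the same transition laws. Indeed, each edge is moved by a permutation which preserves $p$ and is known one step earlier. This is the change of innovations of \cite[Lemma~2.1]{C}.

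\subsection{A sorting lemma}

Let $F$ be a set with $N\ge2$ elements and let $0<\delta<1$. For a law $\nu$ on $F$, put $\err(\nu)=1-\max_a\nu(a)$. This function is $1$-Lipschitz for the Euclidean norm $\|\cdot\|$. Define $\eps,\gamma>0$ by
$$Ne^{-1/(2\eps)}=\delta/2,\qquad\gamma=(\delta/N)^2e^{-1/\eps}.$$

\begin{lemma}\label{sort}
Let $\eta_1,\dots,\eta_M$ be i.i.d.\ in $F^S$, where $1\le|S|\le\lceil\eps\ln M\rceil$. Suppose that, for each $z\in S$, the law $\nu_z$ of $\eta_1(z)$ has $\err(\nu_z)>\delta$. Then there is a permutation $\sigma$, which is a function of $(\eta_i)$, such that the laws $\nu_{i,z}$ of $\eta_{\sigma(i)}(z)$ satisfy
$$\frac1M\sum_{i=1}^M\|\nu_{i,z}-\nu_z\|^2\ge\gamma\qquad\text{for every }z\in S.$$
\end{lemma}

\begin{proof}
Put $b=\lceil\eps\ln M\rceil$. If $b=1$, then $S=\{z\}$ and $2\le M\le e^{1/\eps}$. Let $a$ be a most likely value for $\nu_z$, so that $q=\nu_z(a)\in[1/N,1-\delta]$. Exchange the indices $1$ and $2$ when $\eta_1(z)\ne a$. Then $\nu_{1,z}(a)-q=q(1-q)\ge\delta/N$, which suffices.

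If $b\ge2$, then $\eps\ln M\ge b/2$, so $N^b/M\le(\delta/2)^2$. Let $(\eta'_i)$ be an independent copy of $(\eta_i)$. Let $n_x$ and $n'_x$ count the occurrences of $x\in F^S$ in the two samples. The least number of indices with $\eta_{\sigma(i)}\ne\eta'_i$, over all $\sigma$, is $\frac12\sum_x|n_x-n'_x|$. Its mean is at most
$$\frac12\sum_x\sqrt{2M\,\P[\eta_1=x]}\le\sqrt{MN^b}\le M\delta/2.$$
Fix a value of $(\eta'_i)$ for which the conditional mean obeys this bound, and take an optimal $\sigma$. For each $z$, the average of $\err(\nu_{i,z})$ over $i$ is at most $\delta/2$. So the average of $\|\nu_{i,z}-\nu_z\|$ is at least $\delta/2$, and the average of its square is at least $\delta^2/4\ge\gamma$.
\end{proof}

\section{Standardness when condition $\Delta$ fails}\label{pos}

\subsection{Construction of the rearrangements}

Fix a time $k$, a finite set $F$, and a law on $F$ for each type in $T_k$. A \emph{random marking} of $\Pa_t^k$ is a family $(\xi(z))$ of independent marks, where $\xi(z)$ has the law attached to the end of $z$. The example to keep in mind is $\xi(z)=f(X_m(z\,\cdot))$, given $Y_m=t$.

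\begin{proposition}\label{key}
Suppose that $\F^V$ has a trivial tail and that $\Delta(\ln M)$ fails. Let $\delta>0$. There exist $m<k$ and, for each $t\in T_m$, a map $c:\Pa_t^k\to F$ and a rearrangement $g^\xi=g_t^\xi$ of $\Pa_t^k$ depending measurably on $\xi$, with the following property. If, given $Y_m$, $\xi$ is a random marking of $\Pa^k_{Y_m}$ and $\hat Z$ is an independent path with law $w$, then
$$\P[\xi(g^\xi\hat Z)\ne c(\hat Z)]\le2\delta.$$
\end{proposition}

\begin{proof}
We may assume $|F|\ge2$ and $\delta<1$.

\emph{First step: sorting.} We define $g_t^\xi$ for all $t\in T_n$ by backward induction on $n\le k$, starting from the identity at time $k$. Once it is defined, let $\nu_z$, for $z\in\Pa_t^k$, be the law of $\xi(g_t^\xi z)$ for a random marking $\xi$. Call $z$ \emph{uncertain} if $\err(\nu_z)>\delta$.

Let $C$ be a class of $M$ twins from $t\in T_{n-1}$ to $s\in T_n$. Let $S_C$ consist of the $\lceil\eps\ln M\rceil$ uncertain paths of $\Pa_s^k$ with the largest weights. For $e\in C$, put $\xi_e=\xi(e\,\cdot)$ and $\eta_e=\xi_e\circ g_s^{\xi_e}$. The $\eta_e$ are i.i.d. Applied to their restrictions to $S_C$, Lemma~\ref{sort} gives a permutation $\sigma$ of $C$; take the identity if $S_C$ is empty. Define
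$$g_t^\xi(ez)=\sigma(e)\,g_s^{\xi_{\sigma(e)}}(z).$$
Then $\xi(g_t^\xi(ez))=\eta_{\sigma(e)}(z)$. Hence
\begin{equation}\label{step}
\frac1M\sum_{e\in C}\nu_{ez}=\nu_z,\qquad\frac1M\sum_{e\in C}\|\nu_{ez}-\nu_z\|^2\ge\gamma\one_{\{z\in S_C\}}\qquad(z\in\Pa_s^k).
\end{equation}

\emph{Second step: a martingale.} Let $C_n$ be the twin class of $V_n$, and put $\nu^{(n)}=\nu_{Z_n^k}$. Given $Z_n^k$ and $C_n$, the edge $V_n$ is uniform in $C_n$. By~\eqref{step}, as $n$ decreases, $\nu^{(n)}$ is a martingale for the growing $\sigma$-fields $\sigma(Z_n^k)$. Its norm is at most $1$. So it converges almost surely to some $\nu^{(-\infty)}$, and
$$\gamma\sum_{n\le k}\P[Z_n^k\in S_{C_n}]\le\sum_{n\le k}\E\|\nu^{(n-1)}-\nu^{(n)}\|^2\le1.$$
Thus, almost surely, $Z_n^k\notin S_{C_n}$ eventually. The local sequence $y_n=w(S_{C_n})$ is almost surely summable, since $\E y_n=\P[Z_n^k\in S_{C_n}]$.

\emph{Third step: use of the hypothesis.} On the event $\{\err(\nu^{(-\infty)})>\delta\}$, eventually $Z_n^k$ is uncertain and outside $S_{C_n}$. Then $S_{C_n}$ has $\lceil\eps\ln M_n\rceil$ elements, each of weight at least $w(Z_n^k)\ge1/L_n$. So $\eps\ln(M_n)/L_n\le y_n$ eventually. By Lemma~\ref{reword}, this event is negligible.

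Consequently $\E\,\err(\nu^{(m)})\le2\delta$ for some $m<k$. Let $c(z)$ be a most likely value for $\nu_z$.
\end{proof}

\subsection{The new innovations: (i) implies (ii) in Theorem~\ref{Cth}}

Following Vershik's method (see~\cite{ES}), we work on successive intervals of time. Choose events $E_j\in\sigma(X_{-j},Z_{-j})$, $j\ge0$, which generate $\F_0$, each one being repeated infinitely often. We construct times $0=n_0>n_1>\cdots$ and edges $\hat V_n$ such that
\begin{equation}\label{same}
\sigma(X_{n_j},Z_{n_j})=\sigma(X_{n_j},\hat V_{n_j+1},\dots,\hat V_0).
\end{equation}

Suppose this is done down to $k=n_j$. Since $k\le-j$, there is a finite-valued $f$ such that $E_j$ differs from an event of $\sigma(f(X_k),\hat V_{k+1},\dots,\hat V_0)$ with probability at most $2^{-j}$. Apply Proposition~\ref{key} with $\delta=2^{-j}$ to the laws of $f(X_k)$ given $Y_k$. Set $n_{j+1}=m$, $\xi(z)=f(X_m(z\,\cdot))$ and
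$$\hat Z=(\hat V_{m+1},\dots,\hat V_k)=(g^\xi)^{-1}Z_m^k.$$
Then \eqref{same} persists. Each $\hat V_n$ is $\F_n$-measurable, is a twin of $V_n$, and has the same law as $V_n$ given $\F_{n-1}$. In particular $\hat Z$ is independent of $\xi$ given $Y_m$. So $f(X_k)=\xi(g^\xi\hat Z)$ equals $c(\hat Z)$ with probability at least $1-2^{1-j}$, and $E_j$ is within $3\cdot2^{-j}$ of an event of $\sigma(\hat V)$.

The resulting process $\hat V$ has the law of $V$, and $\sigma(\hat V)=\F_0$. Given $\F_n$, the law of $(\hat V_{n+1},\dots,\hat V_0)$ depends only on $Y_n$, which is the end of $\hat V_n$. So $\E[\Phi\mid\F_n]$ is $\F_n^{\hat V}$-measurable for every bounded $\F_0$-measurable $\Phi$. Hence $\F_n=\F_n^{\hat V}$. \qed

\medskip
This also proves the `if' part of Theorem~\ref{A}(b).

\subsection{Unequal probabilities: the `if' part of Theorem~\ref{A}(a)}

Assume that $\Delta(\ln R)$ fails. There may be no twins at all, so we create some.

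\paragraph{First step: a summable perturbation.}
Number the atoms so that $p_n(1)\ge p_n(2)\ge\cdots$, adding zeros if the support is finite. Put $\tau_n=1-p_n(1)$ and $\theta_n=\prod_{k>n}p_k(1)\ge1/L_n$. Then $p_n(i)\le\tau_n/(i-1)$ for $i\ge2$. Since $\theta_{n-1}=(1-\tau_n)\theta_n$,
\begin{equation}\label{tel}
\sum_n\tau_n\sqrt{\theta_n}\le2\sum_n\big(\sqrt{\theta_n}-\sqrt{\theta_{n-1}}\big)\le2.
\end{equation}

Let $j_n=\lceil2/\sqrt{\theta_n}\rceil$, so that $2\le j_n\le3/\sqrt{\theta_n}$. For every $j\ge j_n$, lower $p_n$ on the interval $[j^2,(j+1)^2)$ to the constant $p_n((j+1)^2)$. Give the removed mass to the atom $1$, and call the resulting law $\tilde p_n$. Its support is contained in that of $p_n$. By summation by parts, the removed mass $\epsilon_n$ satisfies
\begin{align*}
\epsilon_n&\le\sum_{j\ge j_n}(2j+1)\big(p_n(j^2)-p_n((j+1)^2)\big)\\
&\le\tau_n\Big(\frac{2j_n+1}{j_n^2-1}+\sum_{j>j_n}\frac2{j^2-1}\Big)\le\frac{6\tau_n}{j_n}\le3\tau_n\sqrt{\theta_n}.
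\end{align*}
Take independent pairs $(V_n,\tilde V_n)$ with marginals $p_n$ and $\tilde p_n$, and with $\P[V_n\ne\tilde V_n]=\epsilon_n$. By~\eqref{tel}, almost surely $V_n=\tilde V_n$ eventually. Tildes will refer to the new scheme.

\paragraph{Second step: $\Delta(\ln\tilde M)$ fails for the new scheme.}
If $\tilde V_n\in[j^2,(j+1)^2)$ with $j\ge j_n$, then $\tilde M_n\ge2j+1>\tilde V_n^{1/2}$. Therefore, on $\{V_n=\tilde V_n\}$,
$$\ln R_n\le4\ln\tilde M_n+D_n,\qquad D_n=\ln^+(R_n/V_n^2)+4\ln(j_n)\one_{\{V_n\ge2\}}.$$
On $\{V_n=1\}$ we have $R_n=1/p_n(1)$, and $p_n(1)\ln(1/p_n(1))\le\tau_n$. On $\{V_n=i\}$, $i\ge2$, we have $R_n\le1+\tau_n/p_n(i)\le2\tau_n/p_n(i)$. Using $\ln^+x\le x$, we get
$$\E D_n\le\tau_n\Big(1+\sum_{i\ge2}\frac2{i^2}+4j_n\Big)\le\frac{15\tau_n}{\sqrt{\theta_n}}.$$
By~\eqref{tel}, the local sequence $\theta_nD_n$ is almost surely summable.

As $n$ decreases, $\prod_{k>n}p_k(\tilde V_k)/\tilde p_k(\tilde V_k)$ is a positive supermartingale, so it is almost surely bounded. It differs from $\tilde L_n/L_n$ by a factor which is eventually constant. So $\tilde L_n=O(L_n)$ almost surely.

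Suppose that $\Delta(\ln\tilde M)$ holds with the sequence $\tilde y(\tilde V_n)$, and extend the function $\tilde y$ by zero. Then $\tilde y(V_n)$ is almost surely summable, and $\ln(R_n)/L_n=O(\tilde y(V_n)+\theta_nD_n)$. By Lemma~\ref{reword}, $\Delta(\ln R)$ holds, contrary to our assumption.

\paragraph{Third step: the coupling.}
Given $\Xi$ and $\delta$, choose $k$ and $f$ satisfying \eqref{approx} and $\sum_{n\le k}\epsilon_n\le\delta$. Apply Proposition~\ref{key} to the new scheme, with marks distributed as $f(X_k)$.

Take two independent copies of the original process up to time $m$. Put $\xi'(z)=f(X'_m(z\,\cdot))$ on the paths of the new scheme, and define $\xi''$ likewise. Draw one independent path $\hat Z$ with law $\tilde p_{m+1}\otimes\dots\otimes\tilde p_k$, and set $(\tilde V'_n)=g^{\xi'}\hat Z$ and $(\tilde V''_n)=g^{\xi''}\hat Z$. With fresh randomness, draw $V'_n$ from $\tilde V'_n$ according to the law of $V_n$ given $\tilde V_n$. Do the same for $V''_n$. After time $k$, give both copies the same fresh choices.

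Given everything up to time $n-1$, each of $\tilde V'_n$ and $\tilde V''_n$ has law $\tilde p_n$, so each of $V'_n$ and $V''_n$ has law $p_n$. Thus we have two co-immersed copies. Each of $f(X'_k)$ and $f(X''_k)$ equals $c(\hat Z)$ with probability at least $1-3\delta$. So $\P[\Xi'\ne\Xi'']\le8\delta$, and Theorem~\ref{cosy} applies. \qed

\subsection{Unequal lengths: the `if' part of Theorem~\ref{B}}

Here we merge types, and show by counting that the merged scheme has many twins.

\paragraph{First step: merging types.}
Given $\Xi$ and $\delta$, choose $k$, $f$ and a finite set $T'\subset T_k$ such that \eqref{approx} holds and $\P[Y_k\notin T']\le\delta$. We may arrange that $f$ takes a special value $*$ exactly on the words whose type is outside $T'$, and that its other values determine the type. Give each type in $T'$ its own colour, and all other types of $T_k$ one more colour. Let $Q$ be the number of colours. The law of $f(X_k)$ given $Y_k$ depends only on the colour.

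Types in $T_k$ are \emph{equivalent} if they have the same colour. Types at an earlier time are equivalent if some bijection between their outgoing edges preserves probabilities and the classes of the ends. For each type, fix such a bijection with a representative of its class. This defines a quotient scheme up to time $k$, which we continue to time $0$ by edges of probability $1$. Paths from a type to time $k$ are identified with paths from its class.

The edge $\bar V_n$ of the quotient is a function of $V_n$ for $n\le k$, so $\bar V$ has a trivial tail. Also $\bar L_n=\ell_n/\ell_k\le\ell_n$. Let $\bar M_n\le r_n$ be the number of twins of $\bar V_n$.

\paragraph{Second step: counting.}
Fix $t\in T_m$ with $m<k$. The paths starting from $t$ form a rooted tree, whose vertices at time $k$ are coloured. It has $\ell=|\Pa_t|$ leaves and at most $2\ell$ vertices. For a vertex $v$ other than the root, let $r(v)$ be the number of children of its parent. Let $M(v)$ be the number of those children whose coloured subtree is isomorphic to that of $v$. At times $n\le k$, an immediate induction shows that such children correspond to twins of the quotient.

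Consider a vertex $u$ whose $r$ children fall into isomorphism classes of sizes $M_1,M_2,\dots$, and put $B(u)=r!/\prod_iM_i!$. Since $r^r\le e^rr!$ and $M_i^{M_i}\ge M_i!$,
$$\sum_{v\text{ child of }u}\ln\frac{r(v)}{M(v)}\le r+\ln B(u).$$
Ordering the children of all vertices in all possible ways produces exactly $\prod_uB(u)$ distinct coloured plane trees. By the Catalan bound, there are at most $4^{2\ell}Q^\ell$ of them. Hence
$$\sum_v\ln\frac{r(v)}{M(v)}\le\ell\,(2+\ln(16Q)).$$
Given $Y_m=t$, a vertex with $\ell(v)$ leaves below it is visited with probability $\ell(v)/\ell$. Therefore
$$\E\sum_{n=m+1}^k\frac{\ln(r_n/\bar M_n)}{\ell_n}\le2+\ln(16Q)\qquad\text{for every }m.$$
As $\sum\ln(r_n)/\ell_n$ diverges almost surely, so does $\sum\ln(\bar M_n)/\bar L_n$. Thus $\Delta(\ln\bar M)$ fails, and Proposition~\ref{key} provides $m$, $c$ and $g$ for the quotient.

\paragraph{Third step: the coupling.}
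Since $\F^V$ is I-cosy, there are co-immersed copies $V'$ and $V''$, independent up to some time before $m$, with $\P[Y'_m\ne Y''_m]\le\delta$. Stop them at time $m$. Given both, draw the words of the two copies independently, each with its usual conditional law. The law of $(X_j)_{j\le n}$ given $V$ depends only on $(V_j)_{j\le n}$. So this operation preserves co-immersion and the initial independence.

Define $\xi'$ and $\xi''$ as before. Draw fresh paths $\hat Z'$ and $\hat Z''$ from $Y'_m$ and $Y''_m$ to time $k$, equal if $Y'_m=Y''_m$ and independent otherwise. Let the copies follow $g^{\xi'}\hat Z'$ and $g^{\xi''}\hat Z''$. After time $k$, let them follow the same fresh path if $Y'_k=Y''_k$, and independent ones otherwise.

The copies are co-immersed, and $f(X'_k)=f(X''_k)\ne*$ with probability at least $1-6\delta$. On this event $Z'_k=Z''_k$. So $\P[\Xi'\ne\Xi'']\le8\delta$, and $\F$ is standard. \qed

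\section{Non standardness}\label{neg}

\subsection{An information inequality}

Entropy $H$ and mutual information $I$ use natural logarithms, and $h$ is the binary entropy function. Fix $B\subset A$ with $q=\mu(B)\in(0,1)$. For $k<0$, put $\Xi_k=(\one_B(X_0),Z_k)$.

Consider two co-immersed copies of the process, and let $m<k$. We assume that they are \emph{unrelated at time $m$}: given $(Y'_m,X''_m)$, the letters of $X'_m$ are independent with law $\mu$. This holds in particular if $\F'_m$ and $\F''_m$ are independent. Put
$$Z=(V'_{m+1},\dots,V'_0),\qquad\xi(z)=\one_B(X'_m(z)),\qquad O_n=(X''_m,V''_{m+1},\dots,V''_n).$$
For a path $v$ starting at time $m$, a subscript $v$ denotes conditioning on the event that $Z$ begins with $v$.

Enumerate each set $\Pa_t$, $t\in T_m$. For $z\in\Pa_t$, let $z|n$ be the part of $z$ up to time $n$. Let $\xi^n_{<z}$ be the restriction of $\xi$ to the finitely many paths which begin with $z|n$ and precede $z$ in the enumeration. The information that step $n$ of the second copy brings about the letter $z$ of the first is
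$$s_n(z)=I_{z|n}\big(\xi(z)\,;V''_n\mid O_{n-1},\xi^n_{<z}\big).$$

\begin{lemma}\label{info}
One has
$$h\Big(\min\big(\tfrac12,\P[\Xi'_k\ne\Xi''_k]\big)\Big)\ge h(q)-\E\min\Big(1,\sum_{n=m+1}^ks_n(Z)\Big).$$
\end{lemma}

\begin{proof}
Put $h_n(z)=H_{z|n}(\xi(z)\mid O_n,\xi^n_{<z})$. As the copies are unrelated, $h_m(z)=h(q)$. By co-immersion, $\P_{z|n-1}$ and $\P_{z|n}$ agree on $\G_{n-1}$. Moreover $\xi^n_{<z}$ is a part of $\xi^{n-1}_{<z}$. Hence
$$h_{n-1}(z)\le H_{z|n}\big(\xi(z)\mid O_{n-1},\xi^n_{<z}\big)=h_n(z)+s_n(z).$$
So $h(q)-h_k(z)\le\min(1,\sum_ns_n(z))$. Since $\P_{z|k}$ and $\P_z$ agree on $\G_k$, we also have $\E h_k(Z)\le H(\xi(Z)\mid Z,O_k)$.

Guess $\xi(Z)=\one_B(X'_0)$ by $\one_B(X''_k(Z'_k))$ if $Y'_k=Y''_k$, and by $0$ otherwise. This guess is a function of $(Z,O_k)$, and it is correct when $\Xi'_k=\Xi''_k$. Fano's inequality completes the proof.
\end{proof}

\begin{lemma}\label{budget}
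For every path $v$ from time $m$ to a time $n>m$, with last edge $e$,
\begin{equation}\label{bud}
\sum_{z:\,z|n=v}s_n(z)\le J(e).
\end{equation}
Here one may always take $J=\ln(1/p)$. One may take $J=\ln R$ if there is one type at each time, and $J=\ln M$ if $V'_n$ and $V''_n$ are almost surely twins.
\end{lemma}

\begin{proof}
By the chain rule, the sum is at most $I_v(\xi\,;V''_n\mid O_{n-1})$. By co-immersion, every edge $a$ leaving $Y''_{n-1}$ satisfies
$$\P_v[V''_n=a\mid\G_{n-1}]\le\kappa(a):=\min\big(1,p(a)/p(e)\big).$$
In the case of twins, put $\kappa(a)=0$ when $a$ is not a twin of $e$. The function $\kappa$ and its total mass $\bar\kappa$ are determined by $O_{n-1}$, and $\ln\bar\kappa\le J(e)$ in all three cases.

The mutual information is at most the mean relative entropy of the law of $V''_n$ given $(\xi,O_{n-1})$ with respect to any $O_{n-1}$-measurable law. Take the law $\kappa/\bar\kappa$. The density is at most $\bar\kappa$, so the relative entropy is at most $\ln\bar\kappa$.
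\end{proof}

\subsection{Negation of I-cosiness under $\Delta(J)$}

\begin{proposition}\label{lower}
Suppose that $\Delta(J)$ holds. There are $k<0$ and $\alpha>0$ such that $\P[\Xi'_k\ne\Xi''_k]\ge\alpha$ for all co-immersed copies which are unrelated at some time $m<k$ and satisfy~\eqref{bud}.
\end{proposition}

\begin{proof}
Put $\eta=h(q)/4$. Choose $k$ such that, with probability at least $1-\eta$, we have $\sum_{n\le k}y_n\le\eta$ and $J_n/L_n\le y_n$ for all $n\le k$. Let $G$ be the set of paths from time $m$ to time $0$ which satisfy these conditions for the indices $m<n\le k$. Then $\P[Z\in G]\ge1-\eta$.

Fix $v=(v_{m+1},\dots,v_n)$ with $n\le k$. If $z\in G$ begins with $v$, then $J(v_n)\P_v[Z=z]\le y(v_n)$. By~\eqref{bud},
$$\E_v\big[s_n(Z)\one_{\{Z\in G\}}\big]\le y(v_n)\,\one_{\{y(v_{m+1})+\dots+y(v_n)\le\eta\}}.$$
(If $J(v_n)=0$, the left side vanishes.) Along any path, the right sides add up to at most $\eta$. So $\E\min(1,\sum_ns_n(Z))\le2\eta$. By Lemma~\ref{info}, we may take the number $\alpha\in(0,1/2)$ with $h(\alpha)=h(q)/2$.
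\end{proof}

\paragraph{End of the proof of Theorem~\ref{A}(a).}
Under $\Delta(\ln R)$, Lemma~\ref{budget} and Proposition~\ref{lower} show that $\F$ is not I-cosy. \qed

\paragraph{End of the proof of Theorem~\ref{B}.}
Let $\F$ be standard. Then so is $\F^V$, which is immersed in it. In particular its tail is trivial, so $\sum\ln(r_n)/\ell_n$ converges with probability $0$ or $1$. Suppose that it converges. We have
$$\ln\frac1{p(V_n)}\le\ln r_n+\frac1{r_np(V_n)},\qquad\E\frac1{r_np(V_n)}=1,\qquad\ell_n\ge2^{|n|}.$$
So the local sequence $\ln(1/p(V_n))/\ell_n$ is almost surely summable, and $\Delta(\ln(1/p))$ holds. By Lemma~\ref{budget} and Proposition~\ref{lower}, $\F$ is not I-cosy, a contradiction. \qed

\paragraph{End of the proofs of Theorems~\ref{Cth} and~\ref{A}(b).}
Assume (ii). Given the twin classes $(C_n)$, the edges $\hat V_n$ are independent and uniform in their classes. Take two copies $\hat V'$ and $\hat V''$ with the same classes, conditionally independent for $n\le m$ and equal for $n>m$. They generate co-immersed copies of $(X,V)$ in which $V'_n$ and $V''_n$ are twins.

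These copies are unrelated at time $m$. Indeed, given $(C_n)_{n\le m}$, which is a function of $V'$, the word $X'_m$ has i.i.d.\ letters and is independent of $X''_m$. For fixed $k$, the variable $\Xi_k$ is a function of $\hat V$, so $\P[\Xi'_k\ne\Xi''_k]\to0$ as $m\to-\infty$. By Lemma~\ref{budget} and Proposition~\ref{lower}, $\Delta(\ln M)$ fails. This proves (i).

Now observe that if $\F_n=\F_{n-1}\vee\sigma(U)$, then $U$ and $V_n$ determine each other given $\F_{n-1}$. So their conditional laws are related by a mass-preserving bijection of atoms, which sends $V_n$ to $U$.

Let the scheme be minimal and let $\F$ be isomorphic to $\F^V$. Then $\F$ is generated by a copy $\hat V$ of $V$, with types $\hat Y_n$. We have $\hat Y_0=Y_0$. If $\hat Y_n=Y_n$ almost surely, the bijection for $U=\hat V_n$ preserves probabilities and ends. By minimality $\hat Y_{n-1}=Y_{n-1}$, and $\hat V_n$ is a twin of $V_n$. So (ii) holds by induction. The converse is clear, and Theorem~\ref{Cth} is proved.

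Finally, a scheme with one type at each time is minimal. If $\F$ is generated by independent variables $U_n$, the same observation shows that $U_n$ has law $p_n$ up to relabelling. So $\F$ is isomorphic to $\F^V$, and $\Delta(\ln M)$ fails. \qed

\subsection{Proof of Theorem~\ref{D}}

The idea is that a large cut helps a coupling only when both copies make it at the same time. In our scheme, taking advantage of one such cut tends to desynchronise the following ones.

\paragraph{The scheme.}
Going backwards from $0$, divide time into epochs $j=2,3,\dots$, and epoch $j$ into $j^2$ stages. Each stage has a large integer parameter $d$. It is chosen after the parameters of the stages closer to time $0$, and exceeds them. Put $\Lambda=18^{j^2}$ and $K=2^{3^d}$.

At the beginning of a stage, the type is a label $\lambda\in\{1,\dots,\Lambda\}$. During the stage, the type records $\lambda$ and the choices made so far. All choices are uniform. In forward time, the stage consists of three parts.
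\begin{enumerate}
\item There are $\Lambda$ steps. The $\lambda$-th one, the \emph{large cut}, has $K$ edges, and the others have $2$. Let $\kappa\in\{1,\dots,K\}$ be the choice at the large cut.
\item There is one step with $j^2$ edges. The stage is \emph{short} if the first edge is chosen, and \emph{long} otherwise.
\item There are $d$ steps, with $2$ edges each if the stage is short and $4$ if it is long.
\end{enumerate}
The next label is $1$ if the stage is short or ends its epoch. Otherwise it is $c_{\lambda,\kappa}(u)$, where $u\in\{1,2,3,4\}^d$ lists the last $d$ choices.

We require that, for $(\lambda,\kappa)\ne(\lambda^*,\kappa^*)$ and for every automorphism $g$ of the $4$-ary tree of depth $d$, the maps $c_{\lambda,\kappa}$ and $c_{\lambda^*,\kappa^*}\circ g$ agree on a proportion at most $j^{-2}$ of the leaves. To obtain this, choose all their values independently and uniformly in $\{1,\dots,\Lambda\}$. For one pair and one $g$, the probability of failure is at most $2^{4^d}\Lambda^{-4^d/j^2}=9^{-4^d}$. There are $24^{(4^d-1)/3}\le3^{4^d}$ automorphisms, and $(\Lambda K)^23^{-4^d}<1$ when $d$ is large. So suitable maps exist.

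The type is deterministic at the beginning of each epoch. Two independent copies of $V$ can be made to coincide from such a time on, so $\F^V$ is standard.

At the large cut of a short stage, $\ln r_n=3^d\ln2$ and $L_n\le C2^d$, where $C$ depends only on $j$ and on the stages closer to time $0$. Take $d$ so large that $\ln(r_n)/L_n\ge1$ there. Stages are short independently, and the probabilities add up to $1$ in each epoch. So $\sum\ln(r_n)/L_n$ diverges almost surely.

\paragraph{Few large cuts are shared.}
Take two co-immersed copies which are independent up to time $m$. We may assume that $m<k$ are boundaries between epochs. Call a stage \emph{shared} if $\lambda'=\lambda''$ and $\kappa'\ne\kappa''$. Call it \emph{merging} if it does not end its epoch, $(\lambda',\kappa')\ne(\lambda'',\kappa'')$, and the next labels agree.

A stage of epoch $j$ is merging with probability at most $3j^{-2}$. Indeed, it is short for one of the copies with probability at most $2j^{-2}$. If it is long for both, their last $d$ choices are coupled step by step by bistochastic matrices. By Birkhoff's theorem and backward induction, as in \cite[Section~4.2]{C}, the conditional probability of equal labels is largest when $u''=g(u')$ for a tree automorphism $g$. For distinct pairs $(\lambda,\kappa)$ it is therefore at most $j^{-2}$.

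Within an epoch, there is a merging stage between any shared stage (included) and the next one (excluded). So the expected number of shared stages in an epoch is at most $1+j^2\cdot3j^{-2}=4$.

\paragraph{The information is small.}
Let $v$ be a path from time $m$ to a time $n\le k$ in epoch $j$. Under $\P_v$, each value of $Z$ has probability at most $2^n$. If the last step of $v$ is not a large cut, Lemma~\ref{budget} gives $\E_vs_n(Z)\le2^n\ln(j^2)$.

Suppose that it is a large cut. Each path for which the current stage is long has probability at most $4^{-d}$. By Lemma~\ref{budget}, these paths contribute at most $4^{-d}\ln K\le(3/4)^d$ to $\E_vs_n(Z)$.

For the other paths, put $D=\dagger$ if the stage is shared, and $D=V''_n$ otherwise. Under $\P_v$ and given $O_{n-1}$, the variable $D$ is a function of $V''_n$ with at most two values. This holds when the labels agree, and also when they differ, since the second copy then has only two edges. Moreover $D$ determines $V''_n$ unless $D=\dagger$. So
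$$s_n(z)\le I_v\big(\xi(z)\,;D\mid O_{n-1},\xi^n_{<z}\big)+\P_v[D=\dagger]\ln2.$$
By the chain rule, the first terms add up to at most $\ln2$. The paths for which the stage is short have total probability $j^{-2}$. So they contribute at most $2^n\ln2+j^{-2}\P_v[D=\dagger]$.

Write $j(n)\le|n|+2$ for the epoch of step $n$. Every path has one large cut in each stage, so
$$\E\sum_{n=m+1}^ks_n(Z)\le\sum_{n\le k}2^n\ln(j(n)^2)+\sum_{\text{stages before }k}\Big(\frac34\Big)^d+\sum_{\text{epochs before }k}\frac4{j^2}.$$
The right side depends neither on $m$ nor on the coupling, and it tends to $0$ as $k\to-\infty$. Fix $k$ for which it is at most $h(q)/2$. Lemma~\ref{info} then bounds $\P[\Xi'_k\ne\Xi''_k]$ below by a positive constant. So $\F$ is not I-cosy, and it is not standard. \qed

\end{document}
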